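# Minimax estimation of linear functionals on solid classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian sequence model, we study the estimation of an arbitrary linear functional on an arbitrary solid class, that is, a class closed under sign changes and under shrinking of coordinates. No convexity, permutation invariance or product structure is assumed. On the nonnegative part of every solid class, we show that the minimax risk is within absolute constants of $\rho^2$, the best lower bound given by the second moment method. On the whole class, the risk is at least of order $\rho^2$ and at most of order $\min\{\rho^2+\Lambda^2,\ \rho^2\log(ed)\}$, where $\Lambda$ involves only amplitudes below the noise level. This determines the exact order of the risk for every linear functional on weighted $\ell_q$-balls, Orlicz-type bodies and matroid sparsity classes. It also gives an explicit rate for the sum of the coordinates on every permutation invariant solid class. The rate $\sigma^2s^2\log(1+d/s^2)$ of Collier, Comminges and Tsybakov is a special case.

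## 1. Introduction

We observe
$$y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,$$
where the $\xi_j$ are independent standard normal variables and $\sigma>0$ is known. Given $a\in\mathbb R^d$, we wish to estimate $L(\theta)=\langle a,\theta\rangle$. The minimax risk on a set $\Theta\subseteq\mathbb R^d$ is
$$R^*(\Theta)=\inf_{\hat T}\sup_{\theta\in\Theta}\mathbf E_\theta\big(\hat T-L(\theta)\big)^2 .$$
Absolute values, minima and inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm. The letters $c,C$ denote absolute positive constants, and $\asymp$ means equality up to such constants.

A nonempty set $\Theta$ is *solid* if $\theta\in\Theta$ and $|\theta'|\le|\theta|$ imply $\theta'\in\Theta$. We put $\Theta_+=\Theta\cap[0,\infty)^d$. Examples are the class $B_0(s)$ of vectors with at most $s$ nonzero coordinates and the balls $B_q(r)=\{\theta:\sum_j|\theta_j|^q\le r^q\}$. So is every structured sparsity class, in which the support must lie in some member of a given family of sets, such as groups, submatrices or paths.

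On convex classes, the order of the risk is given by a modulus of continuity (Ibragimov and Khasminskii [11], Donoho and Liu [9]). Cai and Low [4] and Juditsky and Nemirovski [14] treat unions of $N$ convex sets. Their general upper and lower bounds differ by a factor of order $\log N$, and for sparsity classes $N$ can be exponential in $d$.

The exact order is known on particular non-convex classes. Collier, Comminges and Tsybakov [6, Theorem 1] proved that, for $a=(1,\dots,1)$,
$$R^*(B_0(s))\asymp\sigma^2s^2\log(1+d/s^2),\tag{1}$$
and they also treated $B_q(r)$ for $q\le1$. Adaptation to $s$ was settled in [7]. The closest work to ours is that of Xie and Huang [18], who obtain an explicit rate on $B_0(s)$ for arbitrary $a$, also under non-Gaussian noise. In [6] and [18], the upper bound comes from coordinatewise thresholding. The lower bound compares $\theta=0$ with a mixture in chi-square divergence, as in [1, 4, 12]. Polyanskiy and Wu [17] use duality to prove tightness of Le Cam's method for linear functionals of distributions and for exponential families, under convexity assumptions on the parameter set.

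In this paper, we show that the mixture bound behind (1) is optimal far beyond $B_0(s)$. It gives the exact order of the risk on $\Theta_+$ for every solid $\Theta$ and every $a$. On $\Theta$ itself, it gives the exact order under a condition that holds in all the settings of [6, 18] with Gaussian noise, and it is always correct within a factor $\log(ed)$. Thresholding is replaced by a selection of coordinates made in successive rounds from posterior means. The main step shows that, if a round fails to locate the signal, then the failure itself produces a mixture that is hard to distinguish from zero.

## 2. Minimax estimation of the linear functional

Let $v$ be a random vector with finitely many values in $[0,\infty)^d$, and let $v'$ be an independent copy. We call $v$ *hidden* if
$$\mathbf E\exp\big(\langle v,v'\rangle/\sigma^2\big)\le2 .$$
Equivalently, the chi-square divergence of the law of $v+\sigma\xi$ from that of $\sigma\xi$ is at most 1. Set
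$$\rho=\rho_\sigma=\sup\big\{\mathbf E\langle|a|,v\rangle:\ v\text{ is hidden and takes its values in }\Theta_+\big\}.$$
By Jensen's inequality, $\rho\le\sigma\|a\|$. Our first theorem identifies $\rho^2$ as the minimax rate on the nonnegative part of any solid class.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $d\ge1$, $\sigma>0$, $a\in\mathbb R^d$ and all solid $\Theta\subseteq\mathbb R^d$,*
$$c\rho^2\le R^*(\Theta_+)\le C\rho^2 .$$

When the signs of $\theta$ are unknown, we also use
$$\Lambda=\Lambda_\sigma=\inf_{w\in\mathbb R^d}\Big\{\sigma\|w\|+\sup_{\theta\in\Theta}\sum_{j=1}^d|a_j-w_j|\min(|\theta_j|,\sigma)\Big\}.$$
This quantity depends on $\Theta$ only through $\Theta\cap[-\sigma,\sigma]^d$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $d\ge1$, $\sigma>0$, $a\in\mathbb R^d$ and all solid $\Theta\subseteq\mathbb R^d$,*
$$c\rho^2\le R^*(\Theta)\le C\min\big\{\rho^2+\Lambda^2,\ \rho^2\log(ed)\big\}.$$

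The lower bounds are proved in Section 4 and the upper bounds in Section 5.

Rescaling the coordinates preserves solidity, so both theorems also cover independent noise with known unequal variances. Our estimators are obtained through the minimax theorem, and we make no claim about their computational cost.

We have not proved that $R^*(\Theta)\asymp\rho^2$ for *every* solid class, and we know no counterexample. By Theorem 1, this open question asks whether the constraint $\theta\ge0$ can ever improve the order of the risk. Theorem 2 shows that the improvement is at most a factor $\log(ed)$, and that there is none when $\Lambda\le C\rho$.

## 3. Consequences for sparsity classes

Under permutation invariance, the rate has a deterministic expression. Put
$$\psi=\sup\Big\{\sum_{j=1}^dv_j:\ v\in\Theta_+,\ \ \sum_{i,j=1}^d\big(e^{v_iv_j/\sigma^2}-1\big)\le d\Big\}.$$

**Corollary 1.** *Let $a=(1,\dots,1)$, and let $\Theta$ be solid and invariant under permutations of the coordinates. Then $R^*(\Theta)\asymp R^*(\Theta_+)\asymp\psi^2$.*

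For $\Theta=B_0(s)$, Jensen's inequality shows that the supremum is attained at a vector with $s$ equal nonzero entries. Hence $\psi^2=\sigma^2s^2\log(1+d/s^2)$, and we recover (1). The same formula applies to strong and weak $\ell_q$-balls for all $q>0$, and to arbitrary unions and intersections of such classes.

The next corollary allows any $a$ and requires no invariance.

**Corollary 2.** *We have $R^*(\Theta)\asymp R^*(\Theta_+)\asymp\rho^2$ for every $a\in\mathbb R^d$ in each of the following cases.*

*(i) $\Theta=\{\theta:\sum_jp_j(|\theta_j|)\le1\}$, where the $p_j:[0,\infty)\to[0,\infty]$ are arbitrary nondecreasing functions with $p_j(0)=0$.*

*(ii) $\Theta$ consists of the vectors whose support is an independent set of a given matroid.*

Case (i) contains $B_0(s)$, all weighted $\ell_q$-balls, and mixed constraints of these types.

## 4. Proofs of the lower bounds

We use the constrained risk argument of Brown and Low [3]. Let $\hat T$ have risk at most $R$ on $\Theta_+$, and let $v$ be hidden with values in $\Theta_+$. Write $\mathbf E_v$ for expectation under the mixture. The Cauchy–Schwarz inequality gives
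$$|\mathbf E_v\hat T-\mathbf E_0\hat T|\le(\mathrm{Var}_0\hat T)^{1/2}\le\sqrt R .$$
The bias of $\hat T$ is at most $\sqrt R$ on $\Theta_+$, so $|\mathbf EL(v)|\le3\sqrt R$.

The restrictions of $v$ to $\{j:a_j\ge0\}$ and to $\{j:a_j<0\}$ are also hidden and take values in $\Theta_+$. Applying the last bound to both gives $\rho\le6\sqrt R$. Therefore
$$R^*(\Theta)\ge R^*(\Theta_+)\ge\rho^2/36 .\qquad\square$$

## 5. Proofs of the upper bounds

### 5.1. General tools

Solidity implies
$$\rho_{\kappa\sigma}\le\kappa\rho_\sigma,\qquad\Lambda_{\kappa\sigma}\le\kappa\Lambda_\sigma\qquad(\kappa\ge1).\tag{2}$$
The following lemma, proved in the Appendix, therefore reduces our task to bounds that hold with constant probability.

**Lemma 1.** *Suppose that, at every noise level $\sigma$, some randomized estimator has error at most $r(\sigma)$ with probability at least $3/4$, uniformly on a given class. If $r(\kappa\sigma)\le\kappa r(\sigma)$ for $\kappa\ge1$, then the minimax risk on this class is at most $Cr(\sigma)^2$.*

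By homogeneity we work with unit noise. We discard the coordinates with $a_j=0$. We assume $\rho>0$, since otherwise $L$ vanishes on $\Theta$. Until Section 5.3 we replace $a$ by $|a|$, so that all $a_j>0$. We write $\|a_H\|^2=\sum_{j\in H}a_j^2$.

For a finitely supported prior $\nu$ on $\Theta$ and $H\subseteq\{1,\dots,d\}$, put
$$\rho(\nu,H)=\sup\mathbf E_\nu\langle a,v(\theta)\rangle .$$
The supremum is over maps $v$ such that $0\le v(\theta)\le|\theta|$, $v(\theta)$ vanishes outside $H$, and $v(\theta)$ is hidden when $\theta\sim\nu$. Clearly $\rho(\nu,H)\le\rho$.

**Lemma 2.** *The function $\nu\mapsto\rho(\nu,H)$ is concave. If $H_1$ and $H_2$ are disjoint, then*
$$\rho(\nu,H_1\cup H_2)^2\ge\rho(\nu,H_1)^2+\rho(\nu,H_2)^2 .$$

*Proof.* Let $v_i$ be admissible for $\nu_i$, $i=1,2$. Draw a random index $I$, then $\theta\sim\nu_I$, and put $V=v_I(\theta)$. By convexity of the chi-square divergence, $V$ is hidden. By Jensen's inequality, so is $\mathbf E[V\mid\theta]$. This proves concavity.

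Now let $v_i$ be admissible for $(\nu,H_i)$, and put $v=\sqrt p\,v_1+\sqrt{1-p}\,v_2$ with $p\in[0,1]$. Then
$$\langle v,v'\rangle=p\langle v_1,v_1'\rangle+(1-p)\langle v_2,v_2'\rangle,$$
so $v$ is hidden by convexity of the exponential. Optimizing over $p$ gives the inequality. $\square$

We treat two cases at once:

- **(P)** $\theta\in\Theta_+$ and $\varphi(t)=t$;
- **(S)** $\theta\in\Theta$ and $\varphi(t)=\min(t^2,|t|)$.

In both cases, $0\le\varphi(t)\le|t|$ and $\varphi(2t)\le4\varphi(t)$.

A *round of index $n\ge1$* is the following experiment. Let $\theta\sim\nu$, $t=2^{-n}\theta$ and $b_j=\varphi(t_j)$. Let
$$Y(\tau)=\tau t+B(\tau),\qquad0\le\tau\le1,$$
where $B$ is a standard $d$-dimensional Brownian motion independent of $\theta$. We observe $Y$ in case (P), and only $|Y|$ in case (S), up to an independent time uniformly distributed on $[0,1]$. Let $\nu'$ be the resulting posterior, and put $m=\mathbf E_\nu b$ and $m'=\mathbf E_{\nu'}b$. Following a posterior along a Brownian observation is the device of stochastic localization [10].

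The next lemma is the main step. It says that, up to a term of order $\rho$, little posterior mass can remain thinly spread after a round. Its proof is in the Appendix.

**Lemma 3.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for all $n$, $\nu$, $H$ and all $u,M>0$,*
$$\mathbf E\Big[\mathbf 1\Big\{\sum_{j\in H}a_jm_j'\le M\Big\}\sum_{j\in H}a_jm_j'\,\mathbf 1\{m_j'\le ua_j\}\Big]\le\varepsilon\sum_{j\in H}a_jm_j+C_\varepsilon\big(1+\sqrt{uM}\big)\rho(\nu,H).$$

### 5.2. Selection of coordinates

**Proposition 1.** *In each of the cases (P) and (S), there is a randomized set $W=W(y)\subseteq\{1,\dots,d\}$ such that, for every $\theta$ in the class, with $\mathbf P_\theta$-probability at least $7/8$,*
$$\|a_W\|\le C\rho\qquad\text{and}\qquad\sum_{j\notin W}a_j\varphi(\theta_j)\le C\rho .\tag{3}$$

*Proof.* The randomized rules form a convex weak\* compact subset of $L^\infty(\mathbb R^d;\mathbb R^{2^d})$. For each $\theta$, the probability of (3) is affine and weak\* continuous in the rule. By the minimax theorem, it suffices to construct, for each finitely supported prior, a rule that satisfies (3) with Bayes probability at least $7/8$.

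*The rule.* We perform rounds of indices $n=N,N-1,\dots,1$, with independent noises. They can be simulated from $y$ because $\sum_{n\ge1}4^{-n}\le1$. We keep track of the current posterior $\nu$ and of a set $J$ of active coordinates, initially $\{1,\dots,d\}$. At index $n\ge0$, define
$$x_j=\frac{\rho\,\mathbf E_\nu\varphi(2^{-n}\theta_j)}{a_j},\qquad\Phi_n=\sum_{j\in J}a_j^2f(x_j),\qquad f(x)=\min(x,\sqrt x).$$
Choose $N$ so large that $\Phi_N\le\rho^2$.

Before the round of index $n\ge1$, partition $J$ into
$$H_0=\{j\in J:x_j\le1\},\qquad H_i=\{j\in J:2^{i-1}<x_j\le2^i\}\quad(i\ge1),$$
and put $A_i=\|a_{H_i}\|$. We *freeze* each $H_i$ with $i\ge1$ that satisfies $A_i\le C_1\rho(\nu,H_i)$. The constant $C_1$ is fixed below. Frozen coordinates are removed from $J$, which leaves a set $J'$. We then perform the round and continue with $(\nu',J')$.

At the end, at index $0$, let $W$ consist of the set $F$ of all frozen coordinates together with the active coordinates for which $x_j>1$.

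*Step 1: the cost of freezing.* Consider one round, conditionally on the past. By Lemma 2 and $\rho(\nu,J)\le\rho$,
$$\|a_{J\setminus J'}\|^2\le C_1^2\big(\rho(\nu,J)^2-\rho(\nu,J')^2\big)\le2C_1^2\rho\,\big(\rho(\nu,J)-\mathbf E\rho(\nu',J')\big).$$
The last inequality uses concavity and $\mathbf E\nu'=\nu$. Summing over the rounds gives
$$\mathbf E\|a_F\|^2\le2C_1^2\rho^2 .\tag{4}$$

*Step 2: the class $H_0$.* We still condition on the past. Put $x_j'=\rho m_j'/a_j$, so that $\mathbf Ex_j'=x_j$, and let
$$P_i=\sum_{j\in H_i}a_j^2f(x_j),\qquad P_i'=\sum_{j\in H_i}a_j^2f(x_j').$$
Fix $K\ge1$ and $\varepsilon\in(0,1)$. Let $S=\sum_{H_0}a_jm_j=P_0/\rho$ and $S'=\sum_{H_0}a_jm_j'$. We may assume $S>0$, since otherwise $P_0'=0$. Define
$$U=\mathbf 1\{S'\le KS\}\sum_{j\in H_0}a_jm_j'\mathbf 1\{x_j'\le K\}.$$
Lemma 3 with $u=K/\rho$ and $M=KS$ gives
$$\mathbf EU\le\varepsilon S+C_\varepsilon\big(\rho+K\sqrt{S\rho}\big)\le2\varepsilon S+C_{\varepsilon,K}\,\rho .$$
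Since $f(x)\le x\mathbf 1\{x\le K\}+x/\sqrt K$, we have
$$P_0'\le\rho\big(U+S'/\sqrt K+S'\mathbf 1\{S'>KS\}\big).$$
Also, $\mathbf E\big[\sqrt{S'}\,\mathbf 1\{S'>KS\}\big]\le\mathbf ES'/\sqrt{KS}=\sqrt{S/K}$. Hence
$$\mathbf E\sqrt{P_0'}\le\big(\sqrt{2\varepsilon}+2K^{-1/4}\big)\sqrt{P_0}+\sqrt{C_{\varepsilon,K}}\,\rho .\tag{5}$$

*Step 3: the classes that are not frozen.* Let $H_i$ be such a class, with $i\ge1$. Put $r_j=2^{-i}x_j'$ and $T=\sum_{H_i}a_j^2r_j$. Then $\mathbf Er_j\le1$ and
$$P_i'\le2^{i/2}\sum_{j\in H_i}a_j^2\sqrt{r_j}.$$
If $2^iA_i<\rho$, it follows that $\mathbf EP_i'\le2^{i/2}A_i^2\le2^{-3i/2}\rho^2$.

Otherwise, apply Lemma 3 with $u=K2^i/\rho$ and $M=K2^iA_i^2/\rho$. Here $\sqrt{uM}=K2^iA_i/\rho\ge1$. After division by $2^i/\rho$, and since $\rho(\nu,H_i)<A_i/C_1$, we get
$$\mathbf E\Big[\mathbf 1\{T\le KA_i^2\}\sum_{j\in H_i}a_j^2r_j\mathbf 1\{r_j\le K\}\Big]\le\Big(\varepsilon+\frac{2KC_\varepsilon}{C_1}\Big)A_i^2 .$$
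On the event $\{T\le KA_i^2\}$ we use
$$\sqrt r\le K^{-1/2}+\sqrt K\,r\mathbf 1\{r\le K\}+r/\sqrt K .$$
On its complement we use $\sum a_j^2\sqrt{r_j}\le A_i\sqrt T\le T/\sqrt K$. Since $2^{i/2}A_i^2\le\sqrt2P_i$, we obtain in all cases
$$\mathbf EP_i'\le\eta P_i+2^{-3i/2}\rho^2,\qquad\eta=\sqrt2\Big(\frac2{\sqrt K}+\sqrt K\Big(\varepsilon+\frac{2KC_\varepsilon}{C_1}\Big)\Big).\tag{6}$$

*Step 4: conclusion.* Choose $K$ large, then $\varepsilon$ small, then $C_1$ large, so that
$$\sqrt{2\varepsilon}+2K^{-1/4}+\sqrt\eta\le1/4 .$$
By (5) and (6), the sum $\Phi'=\sum_{J'}a_j^2f(x_j')$ satisfies $\mathbf E\sqrt{\Phi'}\le\frac14\sqrt{\Phi_n}+C\rho$. Moreover $\Phi_{n-1}\le4\Phi'$, because $\varphi(2t)\le4\varphi(t)$ and $f(4x)\le4f(x)$. Thus
$$\mathbf E\sqrt{\Phi_{n-1}}\le\tfrac12\mathbf E\sqrt{\Phi_n}+C\rho,$$
and consequently $\mathbf E\sqrt{\Phi_0}\le C\rho$. By the definition of $W$,
$$\|a_W\|^2\le\|a_F\|^2+\Phi_0,\qquad\mathbf E\Big[\sum_{j\notin W}a_j\varphi(\theta_j)\,\Big|\,\text{all rounds}\Big]\le\Phi_0/\rho .$$
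Now (4) and Markov's inequality yield (3). $\square$

### 5.3. Proof of the upper bound in Theorem 1 and of the bound $\rho^2+\Lambda^2$

From $y$ we can generate two independent observations with mean $\theta$ and noise variance $2\sigma^2$. By (2), this change of noise level costs only a constant. We may therefore assume that we have two independent observations $y,\tilde y$ with unit noise. Let $W=W(y)$ be given by Proposition 1, applied with $|a|$.

In case (P), take $\hat T=\sum_{j\in W}a_j\tilde y_j$, with the original signs of $a$. Conditionally on a set $W$ satisfying (3), its bias and standard deviation are at most $C\rho$. By Chebyshev's inequality, its error is at most $4C\rho$ with probability at least $1-\frac18-\frac19>\frac34$.

In case (S), sign changes allow us to assume $a>0$. The infimum defining $\Lambda$ is then attained at some $w$ with $0\le w\le a$. Take
$$\hat T=\sum_{j\in W}a_j\tilde y_j+\sum_{j\notin W}w_j\tilde y_j .$$
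Since $|t|\le\varphi(t)+\min(|t|,1)$, its conditional bias on the event (3) is at most $C\rho+\Lambda$. Its conditional standard deviation is at most $\|a_W\|+\|w\|\le C\rho+\Lambda$.

In both cases, Lemma 1 completes the proof. $\square$

### 5.4. Proof of the bound $\rho^2\log(ed)$

Assume $a>0$ and $\sigma=1$. For $\alpha\in\{1,\dots,d\}^k$, write $v^\alpha=v_{\alpha_1}\cdots v_{\alpha_k}$. Let $\mathcal H$ be the Hilbert space of arrays $q=(q_k(\alpha))_{k\ge1,\alpha}$ with norm $\|q\|_{\mathcal H}^2=\sum_k\|q_k\|^2/k!$. Put $e(v)=(v^\alpha)_{k,\alpha}$, so that $\langle e(v),e(v')\rangle_{\mathcal H}=e^{\langle v,v'\rangle}-1$.

A random vector $v$ is hidden exactly when $\|\mathbf Ee(v)\|_{\mathcal H}\le1$. Replacing $v$ by $0$ with a suitable probability, we see that
$$\mathbf E\langle a,v\rangle\le\rho\big(1+\|\mathbf Ee(v)\|_{\mathcal H}\big)$$
for every random $v$ with finitely many values in $\Theta_+$. The unit ball of $\mathcal H$ is weakly compact. The minimax theorem therefore gives $q$ with $\|q\|_{\mathcal H}\le1$ and
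$$\langle a,v\rangle\le\rho\big(1+\langle q,e(v)\rangle_{\mathcal H}\big)\qquad\text{for all }v\in\Theta_+ .\tag{7}$$
Taking absolute values of the entries, we may assume $q\ge0$.

We now decompose $q_k$ by fixing one index at a time, in the spirit of the sifting argument of [16]. For a word $\beta$ of length at most $k$, let $n_k(\beta)^2$ be the sum of $q_k(\alpha)^2$ over the words $\alpha$ that begin with $\beta$. If $\beta$ has length less than $k$ and $n_k(\beta)>0$, then
$$u_{k,\beta}=\big(n_k(\beta j)/n_k(\beta)\big)_{j\le d}$$
is a nonnegative unit vector. Let $\mathcal U$ consist of $0$ and all the vectors $u_{k,\beta}/\sqrt k$, and put $M(v)=\sup_{u\in\mathcal U}\langle u,v\rangle$. There are at most $(2d)^k$ vectors for each $k$, so a union bound gives $\mathbf EM(\xi)\le C\sqrt{\log(ed)}$.

For $v\ge0$ we have $\sum_jn_k(\beta j)v_j\le n_k(\beta)\sqrt k\,M(v)$. Summing out the indices one at a time gives
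$$\sum_\alpha q_k(\alpha)v^\alpha\le\|q_k\|\big(\sqrt k\,M(v)\big)^k .$$
By the Cauchy–Schwarz inequality and $k^k\le e^kk!$, it follows that $\langle q,e(v)\rangle_{\mathcal H}\le1$ whenever $M(v)\le1/3$. Applying (7) to $v/(1+3M(v))$, we find
$$\langle a,v\rangle\le2\rho+6\rho M(v)\qquad\text{for all }v\in\Theta_+ .$$

Fix $\theta,\theta'\in\Theta$ and put $b=|\theta|+|\theta'|$. Every $v$ with $0\le v\le b$ is a sum of two elements of $\Theta_+$, and $M$ is nondecreasing. Hence $\langle a,v\rangle\le4\rho+12\rho M(v)$. Let $\mathcal C$ be the closed convex hull of $12\rho\,\mathcal U$. By the minimax theorem, some $w\in\mathcal C$ satisfies
$$\langle a-\min(w,a),b\rangle=\max_{0\le v\le b}\langle a-w,v\rangle\le4\rho .$$
With the seminorm $\|x\|_*=\sup_{w\in\mathcal C}|\langle\min(w,a),x\rangle|$, this gives
$$|L(\theta)-L(\theta')|\le\|\theta-\theta'\|_*+4\rho .$$

The map $w\mapsto\min(w,a)$ is 1-Lipschitz and fixes $0\in\mathcal C$. By the Sudakov–Fernique inequality, it does not increase the Gaussian width. Therefore $\mathbf E\|\xi\|_*\le24\rho\,\mathbf EM(\xi)$.

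Choose $\hat\theta$ measurably in a countable dense subset of $\Theta$, so that it minimizes $\|y-\hat\theta\|_*$ to within $\rho$. This is an estimate of the polyhedral type studied in [15]. Then
$$|L(\hat\theta)-L(\theta)|\le2\|\xi\|_*+5\rho,$$
and we conclude by Markov's inequality and Lemma 1. $\square$

### 5.5. Proof of Corollary 1

Let $\sigma=1$. By Theorems 1 and 2, it suffices to prove $\rho\asymp\psi$ and $\Lambda\le C\psi$.

Let $v$ be admissible for $\psi$, and let $\pi$ be a uniform random permutation. By negative association of permutation distributions [13], we have $\mathbf E\prod_ih_i(v_{\pi(i)})\le\prod_i\mathbf Eh_i(v_{\pi(i)})$ for nonnegative nondecreasing functions $h_i$. Hence
$$\mathbf E\exp\Big(\frac14\sum_iv_iv_{\pi(i)}\Big)\le\exp\Big(\frac1{4d}\sum_{i,j}\big(e^{v_iv_j}-1\big)\Big)\le2 .$$
So a random permutation of $v/2$ is hidden, and $\rho\ge\psi/2$.

Conversely, let $v$ be hidden with values in $\Theta_+$. Then $\sum_j(\mathbf Ev_j^k)^2\le k!$ for each $k\ge1$. Thus the variables
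$$Z_k=\Big(\sum_jv_j^k\Big/\sqrt{d\,k!}\Big)^{1/k}$$
satisfy $\mathbf EZ_k^k\le1$. In particular $\mathbf EZ_1\le1$ and $\mathbf P(\sup_{k\ge2}Z_k>z)\le2/z^2$ for $z\ge2$. Therefore $Z=\sup_kZ_k$ has $\mathbf EZ\le4$.

Since $\sum_{i,j}(e^{v_iv_j}-1)=\sum_{k\ge1}(\sum_jv_j^k)^2/k!$, the vector $v/(2+2Z)$ is admissible for $\psi$. This gives $\rho\le10\psi$.

Finally, let $\ell$ be the supremum of $\sum_jv_j$ over $\Theta\cap[0,1]^d$. The choices $w=0$ and $w=a$ show that $\Lambda\le\min(\ell,\sqrt d)$. Every $v\in\Theta\cap[0,1]^d$ with $\sum_jv_j\le\sqrt{d/2}$ is admissible for $\psi$. Hence $\Lambda\le\sqrt2\,\psi$. $\square$

### 5.6. Proof of Corollary 2

Let $\sigma=1$ and $a\ge0$. We show that $\Lambda\le32\rho$. Let $\mathcal K$ be the convex hull of $\Theta\cap[0,1]^d$. This set is closed under decreasing coordinates towards zero. In the following display, $z$ ranges over $\mathcal K$ and $u$ over nonnegative vectors with $\|u\|\le1$. By the minimax theorem,
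$$\Lambda=\min_{0\le w\le a}\sup_{z,u}\big(\langle w,u\rangle+\langle a-w,z\rangle\big)=\sup_{z,u}\langle a,\min(u,z)\rangle=\sup_{z\in\mathcal K,\ \|z\|\le1}\langle a,z\rangle .$$
Fix $z\in\mathcal K$ with $\|z\|\le1$. It suffices to find a random $V$ with finitely many values in $\Theta\cap[0,1]^d$ such that
$$\mathbf EV\ge z/16,\qquad\mathbf E\prod_{j\in S}V_j\le\prod_{j\in S}z_j\quad\text{for all }S .\tag{8}$$
Indeed, $e^{x/4}\le1+x/3$ on $[0,1]$. So (8) gives $\mathbf Ee^{\langle V,V'\rangle/4}\le\prod_j(1+z_j^2/3)\le2$, and $V/2$ is hidden.

In case (ii), we use the rounding theorem of [5]. It states that every $z$ in a matroid polytope is the mean of the indicator vector of a random independent set $I$ such that $\mathbf P(S\subseteq I)\le\prod_{j\in S}z_j$ for all $S$.

In case (i), we use a standard rounding for knapsack constraints. Write $z=\mathbf E\zeta$, where $\zeta$ has finitely many values in $\Theta\cap[0,1]^d$. Let $\tilde\zeta$ have independent coordinates, where $\tilde\zeta_j$ is a copy of $\zeta_j$ with probability $1/4$ and is $0$ otherwise. Call $j$ *big* if $p_j(\tilde\zeta_j)>1/2$. According to a fair coin, keep either the big coordinates or the others. Let $V$ be the resulting vector if it lies in $\Theta$, and $0$ otherwise.

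Given $\tilde\zeta_j$, Markov's inequality shows that $\sum_{i\ne j}p_i(\tilde\zeta_i)\le1/2$ with probability at least $1/2$. On this event, $V_j=\tilde\zeta_j$ whenever the coin selects $j$. Thus $\mathbf EV_j\ge z_j/16$. The second condition in (8) follows from $V\le\tilde\zeta$. $\square$

## 6. Appendix: Auxiliary lemmas

*Proof of Lemma 1.* We combine the median trick with an intersection of confidence intervals, as in [8]. For each $n$, generate from $y$ a sample of $n$ independent observations with mean $\theta$ and noise level $\sigma\sqrt n$. Let $I_n$ be the closed interval of radius $\sqrt n\,r(\sigma)$ around a median of the $n$ corresponding estimates. Hoeffding's inequality gives $\mathbf P_\theta(L(\theta)\notin I_n)\le e^{-n/8}$.

Let $\hat T$ be the midpoint of the first nonempty set among $\bigcap_{k\ge n}I_k$, $n\ge1$. By the Borel–Cantelli lemma, such a set exists almost surely. If $L(\theta)\in I_k$ for all $k\ge n$, then $\hat T\in I_n$. Therefore
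$$\mathbf P_\theta\big(|\hat T-L(\theta)|>2\sqrt n\,r(\sigma)\big)\le Ce^{-n/8},$$
and the squared risk is at most $Cr(\sigma)^2$. Taking the conditional expectation given $y$ removes the randomization. $\square$

Below, $\|F\|_p=(\mathbf EF(\xi)^p)^{1/p}$ for a function $F\ge0$ and a standard Gaussian vector $\xi$. The next lemma shows that a signal stays detectable even if each coordinate may be switched off, with bounded probability, after looking at the noise.

**Lemma 4.** *Let $\theta$ take finitely many values, let $V=V(\theta)\ge0$, and let $\xi$ be a standard Gaussian vector independent of $\theta$. Let $O$ be any random vector in $[0,1]^d$ such that $\mathbf E[O_j\mid\theta]\ge\varepsilon$ whenever $V_j>0$. Suppose that a random vector $Z$ satisfies $Z_j\ge\xi_j+V_jO_j$ for all $j$, and that $\mathbf EF(Z)\le\sqrt e\,\|F\|_2$ for all Borel $F\ge0$. Then $\varepsilon^2V/150$ is hidden.*

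*Proof.* We may assume that $V$ is not almost surely zero. Choose $\lambda>0$ so that $u=\lambda V$ and $X=\langle u,u'\rangle$ satisfy
$$\max_{l\ge1}\ (\mathbf EX^l)^{1/l}/l=1/8 .$$
Here $u'$ is a copy of $u$ independent of everything else. The maximum is attained, say at $l=k$, because $X$ is bounded. Put $Q=\mathbf EX^k=(k/8)^k$.

We have $\mathbf Ee^{2X}\le\sum_{l\ge0}(e/4)^l\le4$. Hence $u$ is hidden, and
$$\mathbf E[X^ke^X]\le2(\mathbf EX^{2k})^{1/2}\le4^kQ .\tag{9}$$
It remains to prove that $\lambda\ge\varepsilon^2/150$.

For $\alpha\in\{1,\dots,d\}^k$, put $q_\alpha=\mathbf Eu^\alpha$, so that $\sum_\alpha q_\alpha^2=Q$. All sums below are over the $\alpha$ with $q_\alpha>0$. Writing $\mathbf E'$ for expectation over $u'$, define
$$R_\alpha(x)=q_\alpha^{-1}\mathbf E'\big[u'^\alpha e^{\langle u',x\rangle-\|u'\|^2/2}\big],\qquad S_\alpha(x)=q_\alpha^{-1}\mathbf E'\big[u'^\alpha e^{\langle u',x\rangle/2-\|u'\|^2/8}\big].$$
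Then $\|R_\alpha\|_1=1$ and $S_\alpha=T_{1/2}R_\alpha$, where $T_\varrho F(x)=\mathbf EF(\varrho x+\sqrt{1-\varrho^2}\,\xi)$.

Borell's reverse hypercontractive inequality [2] states that $\|T_\varrho F\|_{p'}\ge\|F\|_p$ for $F\ge0$, $p'<p<1$ and $\varrho^2\le(1-p)/(1-p')$. We apply it with $p=1/2$ and $p'=-1$. Hölder's inequality gives $1\le\|R_\alpha\|_{1/2}^{1/3}\|R_\alpha\|_2^{2/3}$, so
$$\mathbf E\big[1/S_\alpha(\xi)\big]\le1/\|R_\alpha\|_{1/2}\le\|R_\alpha\|_2^2 .$$
By the independence of $\xi$ and $\theta$, and by (9),
$$\mathbf E\sum_\alpha\frac{q_\alpha u^\alpha}{S_\alpha(\xi)}\le\sum_\alpha q_\alpha^2\|R_\alpha\|_2^2=\mathbf E[X^ke^X]\le4^kQ .$$
On the other hand, Jensen's inequality, applied conditionally on $(\theta,u')$, gives
$$\mathbf E\sum_\alpha q_\alpha u^\alpha\sqrt{O^\alpha}\ge\mathbf E\sum_\alpha q_\alpha u^\alpha O^\alpha=\mathbf E\Big(\sum_ju_j'u_jO_j\Big)^k\ge\varepsilon^kQ .$$
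The last two displays and the Cauchy–Schwarz inequality imply
$$\mathbf E\sum_\alpha q_\alpha u^\alpha O^\alpha S_\alpha(\xi)\ge(\varepsilon^2/4)^kQ .\tag{10}$$

Finally, take $F(x)=\mathbf E'e^{\langle u',x\rangle/2-\|u'\|^2/8}$. This function is nondecreasing in each coordinate, and $\|F\|_2^2=\mathbf Ee^{X/4}\le2$. Since $e^z\ge z^k/k!$ for $z\ge0$,
$$F(Z)\ge\frac1{(2\lambda)^kk!}\sum_\alpha q_\alpha u^\alpha O^\alpha S_\alpha(\xi).$$
Together with (10) and $Q/k!\ge8^{-k}$, this yields $\sqrt{2e}\ge\big(\varepsilon^2/(64\lambda)\big)^k$. Hence $\lambda\ge\varepsilon^2/150$. $\square$

*Proof of Lemma 3.* Let $(\mathcal F_\tau)$ be the filtration of the observed process, which is $Y$ in case (P) and $|Y|$ in case (S). Put $m(\tau)=\mathbf E[b\mid\mathcal F_\tau]$.

*Step 1: a process with nonnegative drift.* There is an $(\mathcal F_\tau)$-adapted process $X$ with
$$dX_j=g_j(\tau)\,d\tau+d\beta_j,$$
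where $\beta$ is a standard Brownian motion for the filtration $\sigma(\theta)\vee\mathcal F_\tau$, and
$$g_j(\tau)\ge\tfrac34\,b_j\min(1,|Y_j(\tau)|),\qquad\mathbf E[g_j(\tau)\mid\theta]\le2b_j .\tag{11}$$
In case (P), take $X=Y$ and $g=b$.

In case (S), take $X_j=\int\mathrm{sign}(Y_j)\,dY_j$, which is adapted to $|Y_j|$ by Tanaka's formula. When $t_j=0$, the sign of $Y_j(\tau)$ is uniform and independent of the path of $|Y_j|$. In general, the likelihood ratio with respect to this case is $\exp(t_jY_j(\tau)-t_j^2\tau/2)$. So the conditional mean of the sign, given $\theta$ and $\mathcal F_\tau$, is $\tanh(t_j|Y_j(\tau)|)$. Lévy's characterization then gives the representation with
$$g_j(\tau)=|t_j|\tanh\big(|t_j|\,|Y_j(\tau)|\big).$$
The bounds (11) follow from $\frac34\min(1,x)\le\tanh x\le\min(1,x)$ for $x\ge0$, and from $\mathbf E[|Y_j(\tau)|\mid\theta]\le\sqrt2$ when $|t_j|\le1$.

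*Step 2: a censored observation that is close to pure noise.* Put $\hat g(\tau)=\mathbf E[g(\tau)\mid\mathcal F_\tau]$. Let $D_j(\tau)=0$ for $j\notin H$. For $j\in H$, let $D_j(\tau)$ be the indicator of the event
$$m_j(\tau)\le ua_j,\qquad\sum_{i\in H}a_im_i(\tau)\le M,\qquad\hat g_j(\tau)\le m_j(\tau)/\varepsilon .$$
Then $\sum_jD_j\hat g_j^2\le uM/\varepsilon^2$. Put $\gamma=\varepsilon/(1+\sqrt{uM})$. With an independent Brownian motion $\tilde B$, define
$$Z_j=\int_0^1\gamma D_j\,dX_j+\int_0^1\sqrt{1-\gamma^2D_j}\;d\tilde B_j .$$
In the filtration generated by $\mathcal F_\tau$ and $\tilde B$, the vector $Z$ is the endpoint of a Brownian motion with drift $(\gamma D_j\hat g_j)_j$. This drift has norm at most 1. By Girsanov's theorem, $Z$ is standard Gaussian under a measure $\mathbf Q$ with $\mathbf E_{\mathbf Q}(d\mathbf P/d\mathbf Q)^2\le e$. Hence $\mathbf EF(Z)\le\sqrt e\,\|F\|_2$ for all Borel $F\ge0$.

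If $\theta$ is added to the filtration at time $0$, Lévy's characterization gives instead
$$Z_j=\xi_j+\gamma\int_0^1D_jg_j\,d\tau,$$
where $\xi$ is standard Gaussian and independent of $\theta$. Define
$$O_j=\int_0^1D_j(\tau)\mathbf 1\{|Y_j(\tau)|>\varepsilon\}\,d\tau,\qquad v_j=b_j\mathbf 1\{\mathbf E[O_j\mid\theta]\ge\varepsilon\}.$$
By (11), $Z_j\ge\xi_j+\frac34\gamma\varepsilon v_jO_j$. Lemma 4 shows that $\gamma\varepsilon^3v/200$ is hidden. This vector is a function of $\theta$, vanishes outside $H$, and is at most $b\le|\theta|$. Therefore
$$\mathbf E\langle a,v\rangle\le200\,\varepsilon^{-4}\big(1+\sqrt{uM}\big)\rho(\nu,H).\tag{12}$$

*Step 3: conclusion.* The round stops at a uniform time. So the left-hand side in Lemma 3 is at most
$$\sum_{j\in H}a_j\int_0^1\Big(\mathbf E\big[m_j(\tau)D_j(\tau)\big]+\mathbf E\big[m_j(\tau)\mathbf 1\{\hat g_j(\tau)>m_j(\tau)/\varepsilon\}\big]\Big)\,d\tau .$$
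By (11), the second expectation is at most $\varepsilon\mathbf E\hat g_j(\tau)\le2\varepsilon m_j$. The first equals $\mathbf E[b_jD_j(\tau)]$. Moreover,
$$\int_0^1\mathbf P\big(|Y_j(\tau)|\le\varepsilon\mid\theta\big)\,d\tau\le\int_0^1\frac{2\varepsilon}{\sqrt{2\pi\tau}}\,d\tau\le2\varepsilon .$$
Thus
$$\int_0^1\mathbf E[b_jD_j(\tau)]\,d\tau\le\mathbf E[b_jO_j]+2\varepsilon m_j\le\mathbf Ev_j+3\varepsilon m_j .$$
The left-hand side in Lemma 3 is therefore at most $5\varepsilon\sum_{H}a_jm_j+\mathbf E\langle a,v\rangle$. We use (12) and replace $\varepsilon$ by $\varepsilon/5$. $\square$
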